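\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\sd}{{\rm sd}}
\newcommand{\link}{{\rm link}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}

\begin{document}
\title[Local $h$-polynomials of polytopes]
{Local $h$-polynomials, triangulations of polytopes and real-rootedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stanley associated a local $h$-polynomial to every subdivision of a convex polytope. Athanasiadis showed that this polynomial is real-rooted, and is interlaced by an Eulerian polynomial, for the barycentric subdivision of any triangulation of a simplex. This paper obtains both conclusions for every triangulation of every convex polytope. No restriction is placed on the dimension, and neither rationality nor regularity is assumed. The proof combines linear inequalities for relative local $h$-vectors with estimates for exponential Euler polynomials.
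\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $P$ be a convex polytope of dimension $n-1 \ge 0$ and let $\Gamma$ be a geometric triangulation of $P$, possibly with new vertices. Stanley \cite[Section~7]{Sta92} defined the \emph{local $h$-polynomial} of $\Gamma$, which can be written as
\begin{equation} \label{eq:def}
\ell_P(\Gamma,x) = \sum_{\varnothing \le F \le P} (-1)^{\dim P - \dim F}\, h(\Gamma_F,x)\, g([F,P]^*,x).
\end{equation}
Here $F$ runs through the faces of $P$, $\Gamma_F$ is the restriction of $\Gamma$ to $F$, and $g([F,P]^*,x)$ is the toric $g$-polynomial of the dual of the interval $[F,P]$ in the face lattice. The coefficients of $\ell_P(\Gamma,x)$ are nonnegative and symmetric. In the rational case they are multiplicities in the decomposition theorem for a toric morphism, and they are basic ingredients of the mixed Ehrhart theory of Katz and Stapledon \cite{KS16}.

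The roots of these polynomials have been studied when $P$ is a simplex, in which case all $g$-polynomials in (\ref{eq:def}) equal one. Real-rootedness was first established for specific triangulations; see, for instance, \cite{BS21, GS20, Zh19}. Juhnke-Kubitzke, Murai and Sieg \cite{KMS19} proved the weaker property of $\gamma$-positivity for barycentric subdivisions of CW-regular subdivisions of the simplex. The result closest to ours is the main theorem of Athanasiadis \cite[Theorem~1.2]{Ath24}, a local analogue of a theorem of Brenti and Welker \cite{BW08}. It states that if $P$ is a simplex, then the local $h$-polynomial of the barycentric subdivision $\sd(\Gamma)$ is real-rooted and is interlaced by the $n$th Eulerian polynomial $A_n(x)$.

\begin{question} \label{que:main}
For which polytopes does this statement remain true?
\end{question}

Passing to general polytopes can destroy real-rootedness. Indeed, Faustini, Ferroni and Piazza \cite{FFP26} have shown that the barycentric subdivision of the boundary of a polytope need not have a real-rooted $h$-polynomial. Our main result shows that, nevertheless, no polytope has to be excluded in Question~\ref{que:main}.

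\begin{theorem} \label{thm:main}
For every $(n-1)$-dimensional convex polytope $P$ and every triangulation $\Gamma$ of $P$, the polynomial $\ell_P(\sd(\Gamma),x)$ is real-rooted and is interlaced by $A_n(x)$.
\end{theorem}

Real-rooted polynomials with nonnegative and symmetric coefficients are $\gamma$-positive \cite[Section~7.3]{Bra15}, and one barycentric subdivision turns any polytopal subdivision into a triangulation. Hence the theorem has the following consequences.

\begin{corollary} \label{cor:main}
Let $P$ be an $(n-1)$-dimensional convex polytope.
\begin{itemize}
\item[{\rm (a)}] The polynomial $\ell_P(\sd(\Gamma),x)$ is $\gamma$-positive, log-concave and unimodal for every triangulation $\Gamma$ of $P$, whether regular or not.
\item[{\rm (b)}] For $k \ge 2$, the $k$th barycentric subdivision of any polytopal subdivision of $P$ has a real-rooted local $h$-polynomial, interlaced by $A_n(x)$.
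\end{itemize}
\end{corollary}

The proof in \cite{Ath24} writes the local $h$-polynomial as a nonnegative combination of excedance enumerators. That expansion comes from inclusion-exclusion on the Boolean lattice, and we do not use an analogue of it. Instead, we determine the sign of $\ell_P(\sd(\Gamma),x)$ at each root of $A_n(x)$. The value at such a root splits into a main term, which depends only on the $h$-vector of $\Gamma$, and a remainder. The main term is bounded from below by comparing an exponential Euler polynomial with a cubic. The remainder is controlled by inequalities valid for all polytopes. What is left is three inequalities in which neither $P$ nor $\Gamma$ appears.

Section~\ref{sec:pre} collects background. Section~\ref{sec:enum} proves the combinatorial inequalities and settles the cases $n \le 5$. Section~\ref{sec:euler} carries out the reduction to three inequalities, and Section~\ref{sec:est} proves them.

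\section{Preliminaries}
\label{sec:pre}

This section fixes notation and states the known results on which the proof relies. For $a \in \RR$ we write $a^+ = \max(a,0)$ and $a^- = \max(-a,0)$.

\subsection{Polynomials}
A real-rooted polynomial with roots $\alpha_1 \ge \alpha_2 \ge \cdots$ \emph{interlaces} one with roots $\beta_1 \ge \beta_2 \ge \cdots$ if $\beta_1 \ge \alpha_1 \ge \beta_2 \ge \alpha_2 \ge \cdots$. We adopt the conventions of \cite{Ath24} for constant polynomials and refer to \cite[Section~7.8]{Bra15} for standard properties.

The Eulerian and derangement polynomials are given by
\begin{equation} \label{eq:egf}
\sum_{m \ge 0} A_m(x) \frac{t^m}{m!} = \frac{x-1}{x-e^{(x-1)t}}, \qquad
\sum_{m \ge 0} d_m(x) \frac{t^m}{m!} = \frac{(x-1)e^{-t}}{x-e^{(x-1)t}}.
\end{equation}
For $n \ge 2$, the polynomial $A_n(x)$ is symmetric of degree $n-1$. Its roots are simple and negative, and are strictly interlaced by those of $A_{n-1}(x)$. The polynomial $d_m(x)$ is the local $h$-polynomial of the barycentric subdivision of a simplex with $m$ vertices \cite[Section~2]{Sta92}. For $m = 0,\dots,5$ it equals
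\[ 1, \quad 0, \quad x, \quad x+x^2, \quad x+7x^2+x^3, \quad x+21x^2+21x^3+x^4. \]

The \emph{Bernstein coefficients} in degree $n$ of $\chi(\lambda) = \sum_{k=0}^n c_k \lambda^k$ are its coordinates $\mathrm{B}_i(\chi)$ in the basis $\binom{n}{i}\lambda^i(1-\lambda)^{n-i}$, $0 \le i \le n$. Explicitly,
\begin{equation} \label{eq:bern}
\mathrm{B}_i(\chi) = \sum_k c_k \binom{i}{k} \Big/ \binom{n}{k}.
\end{equation}
The first and last of them are $\chi(0)$ and $\chi(1)$. Their consecutive differences are the Bernstein coefficients of $\chi'/n$ in degree $n-1$.

\subsection{Polytopes and triangulations}
The $h$-polynomial of a $(k-1)$-dimensional simplicial complex $\Delta$ is $\sum_{G \in \Delta} x^{|G|}(1-x)^{k-|G|}$. For a ball its coefficients are nonnegative and $h_k = 0$. For a sphere, $h_k = 1$ and $h_j \ge 1$ for $0 \le j \le k$; see \cite[Chapter~II]{StaCCA}. The $g$-polynomial of an interval of rank $r$ in a face lattice equals $1$ if $r=0$ and has degree less than $r/2$ otherwise. Its coefficients are nonnegative \cite{Ka04}.

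Let $\sigma(G)$ be the smallest face of $P$ containing $G \in \Gamma$. The \emph{relative local $h$-polynomial} (see \cite{Ath12} for the simplex and \cite[Section~4]{KS16} in general) is
\[ \ell_P(\Gamma,G,x) = \sum_{\sigma(G) \le F \le P} (-1)^{\dim P - \dim F}\, h(\link_{\Gamma_F}(G),x)\, g([F,P]^*,x). \]
By Stanley's inversion formula for $g$-polynomials \cite[Section~8]{Sta92}, these polynomials are characterized by the identities
\begin{equation} \label{eq:inv}
h(\link_{\Gamma_F}(G),x) = \sum_{\sigma(G) \le F' \le F} \ell_{F'}(\Gamma_{F'},G,x)\, g([F',F],x)
\end{equation}
for $\sigma(G) \le F \le P$.

\begin{proposition} \label{prop:rel}
{\rm (cf. \cite[Sections~4 and~6]{KS16})}
Let $G \in \Gamma$ and $k = n-|G|$.
\begin{itemize}
\item[{\rm (a)}] We have $x^k \ell_P(\Gamma,G,1/x) = \ell_P(\Gamma,G,x)$.
\item[{\rm (b)}] Coefficientwise, $0 \le \ell_P(\Gamma,G,x) \le h(\link_\Gamma(G),x)$.
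\item[{\rm (c)}] If $\sigma(G) = P$, then $\link_\Gamma(G)$ is a sphere and the two polynomials in {\rm (b)} are equal. Otherwise, the coefficient of $x^k$ is zero in both.
\end{itemize}
\end{proposition}

\begin{proof}
Part (a) is a combinatorial identity \cite[Section~4]{KS16}. Part (c) follows from the definition, since the terms with $F \ne P$ have degree less than $k$ and the link of a boundary face is a ball. The upper bound in (b) follows from the lower bound and (\ref{eq:inv}).

The lower bound is \cite[Theorem~6.1]{KS16} in the rational case. In general one uses the standard argument with sheaves on the fan of faces of the cone over $P$. Assign to $F$ the face ring over $\RR$ of the closed star of $G$ in $\Gamma_F$, or zero if $G \notin \Gamma_F$. This sheaf is flabby, because face rings surject onto those of subcomplexes. Its stalks are free over the rings of polynomial functions on the cones, because stars are Cohen--Macaulay. By the decomposition theorem \cite[Section~2]{BBFK02}, such a sheaf is a direct sum of degree shifts of simple sheaves, indexed by faces $F'$. By \cite{Ka04}, the generators of the stalk at $F$ of the simple sheaf indexed by $F'$ are enumerated by $g([F',F],x)$. Thus (\ref{eq:inv}) identifies the coefficients of $\ell_P(\Gamma,G,x)$ as multiplicities of summands.
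\end{proof}

Stanley's locality formula \cite[Theorem~3.2]{Sta92} states in our situation that $h(\sd(\Gamma_F),x) = \sum_{G \in \Gamma_F} d_{|G|}(x) h(\link_{\Gamma_F}(G),x)$. Substituting in (\ref{eq:def}) gives
\begin{equation} \label{eq:local}
\ell(x) := \ell_P(\sd(\Gamma),x) = \sum_{G \in \Gamma} \ell_P(\Gamma,G,x)\, d_{|G|}(x).
\end{equation}
Proposition~\ref{prop:rel}, applied to the empty face of $\sd(\Gamma)$, shows that $\ell(x)$ has nonnegative coefficients, that $x^n\ell(1/x) = \ell(x)$ and that $\ell(0)=0$.

\section{Face enumeration}
\label{sec:enum}

This section extracts the information about $P$ and $\Gamma$ which the proof needs. We write $h_i = h_i(\Gamma)$ and, for $0 \le j \le k \le n$, set
\[ m_{k,j} = \sum_{G \in \Gamma:\, |G| = n-k} [x^j]\, \ell_P(\Gamma,G,x), \qquad a_k = \sum_i h_i \binom{i}{k}. \]
The definition of the $h$-polynomial yields
\begin{align*}
\sum_{G \in \Gamma} t^{|G|} h(\link_\Gamma(G),x) &= \sum_{H \in \Gamma} (t+x)^{|H|}(1-x)^{n-|H|} \\ &= \sum_i h_i (t+x)^i (t+1)^{n-i}.
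\end{align*}
Taking the coefficient of $t^{n-k}x^j$ and using Proposition~\ref{prop:rel}, we get
\begin{equation} \label{eq:m}
a_k = m_{k,k} \le m_{k,j} = m_{k,k-j} \le \sum_i h_i \binom{i}{j}\binom{n-i}{k-j}.
\end{equation}
We normalize these numbers by setting
\[ w_k = \frac{(k+1)a_k}{\binom{n}{k}}, \qquad \delta_{k,j} = \frac{m_{k,j} - a_k}{\binom{n}{k}}. \]
Thus $w_k \ge 0$, $\delta_{k,j} = \delta_{k,k-j} \ge 0$ and $\delta_{k,0} = \delta_{k,k} = 0$.

\begin{proposition} \label{prop:ineq}
For $1 \le k \le n$ we have $\delta_{k,k-1} \le w_{k-1} - w_k$ and $\sum_j \delta_{k,j} \le w_1$. In particular, $w_0 \ge w_1 \ge \cdots \ge w_n$.
\end{proposition}

\begin{proof}
Since $(n-i)\binom{i}{k-1} = (n-k+1)\binom{i}{k-1} - k\binom{i}{k}$, the upper bound in (\ref{eq:m}) gives $m_{k,k-1} - a_k \le (n-k+1)a_{k-1} - (k+1)a_k$. Division by $\binom{n}{k}$ proves the first inequality. For the second, symmetry and Vandermonde's identity give
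\[ \frac{k}{2} \sum_j m_{k,j} = \sum_j j\, m_{k,j} \le \sum_i i\, h_i \binom{n-1}{k-1} = \frac{k}{2}\binom{n}{k} w_1. \qedhere \]
\end{proof}

\begin{proposition} \label{prop:small}
Theorem~\ref{thm:main} holds for $n \le 5$.
\end{proposition}

\begin{proof}
For $n = 1,2,3$ the polynomial $\ell(x)$ is a nonnegative multiple of $0$, $x$ and $x+x^2$, respectively, and the claim is clear. Let $\ell_i = [x^i]\ell(x)$. We use (\ref{eq:local}), (\ref{eq:m}) and $h_n=0$.

For $n=4$ we have $m_{4,3} \le h_3$ and $m_{2,1} + m_{4,2} \le 3h_1+5h_2+3h_3 \le 3a_1$. Moreover,
\begin{align*}
\ell_1 &= a_0+a_1+a_2+m_{4,3} \le \textstyle\sum_i 2^i h_i, \\
\ell_2 &= 7a_0+2a_1+m_{2,1}+m_{4,2} \ge 7h_0+9h_1+12h_2+16h_3.
\end{align*}
Hence $2\ell_1 \le \ell_2 \le 7\ell_1$. The claim follows by comparing $\ell(x) = x(\ell_1+\ell_2x+\ell_1x^2)$ with $A_4(x) = (1+x)(1+10x+x^2)$.

For $n=5$ we have $m_{5,4} \le h_4$ and $m_{2,1}+m_{3,2}+m_{5,3} \le 4h_1+9h_2+13h_3+10h_4 \le 5a_1$. Moreover,
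\begin{align*}
\ell_1 &= a_0+a_1+a_2+a_3+m_{5,4} \le \textstyle\sum_i 2^i h_i, \\
\ell_2 &= 21a_0+8a_1+a_2+m_{2,1}+m_{3,2}+m_{5,3} \\ &\ge 21h_0+29h_1+39h_2+52h_3+69h_4.
\end{align*}
Hence $4\ell_1 \le \ell_2 \le 21\ell_1$, so that $\ell(x) = \ell_1 x(1+x)(1+cx+x^2)$ with $3 \le c \le 20$. The claim follows, since $A_5(x)$ is the product of the two polynomials $1+(13 \pm \sqrt{105})x+x^2$ and $2 < 13-\sqrt{105} < c < 13+\sqrt{105}$.
\end{proof}

\begin{example} \rm
Let $\Gamma$ divide the three-dimensional cube into six tetrahedra around a diagonal. Then $(a_0,a_1,a_2) = (6,6,1)$, $m_{2,1} = 10$, $m_{4,2} = 1$ and $m_{4,3}=0$. Thus $\ell(x) = 13x(1+5x+x^2)$.
\end{example}

\section{Exponential Euler polynomials}
\label{sec:euler}

In this section and the next we assume that $n \ge 6$, fix a root $-y \le -1$ of $A_n(x)$ and set
\[ p = \frac{1}{1+y}, \qquad q = \frac{y}{1+y}, \qquad \Lambda = -\frac{\ell(-y)}{n(1+y)A_{n-1}(-y)}. \]
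Our goal is to show that $\Lambda \ge 0$. We work with the exponential Euler polynomials \cite{Sch73}, defined by
\begin{equation} \label{eq:F}
\sum_{m \ge 0} F_m(\lambda) \frac{z^m}{m!} = \frac{e^{\lambda z}}{q+pe^z}.
\end{equation}
For $m \ge 1$ they satisfy $F_m' = mF_{m-1}$ and $F_m(1) = -yF_m(0)$. Comparison with (\ref{eq:egf}) shows that $F_m(0) = (-p)^m A_m(-y)$ and $F_m(p) = (-p)^m d_m(-y)$. We set
\[ f(\lambda) = F_n(\lambda)/F_n'(0), \qquad b_k = f^{(k)}(p)/k!. \]
Then $f(0) = f(1) = 0$, $f'(0) = 1$ and $f'(1) = -y$, and Equation~(\ref{eq:local}) becomes
\begin{equation} \label{eq:Lambda}
\Lambda = \sum_{k=0}^n b_k \sum_{j=0}^k \left( \frac{w_k}{k+1} + \delta_{k,j} \right) q^j(-p)^{k-j}.
\end{equation}
We call $\kappa \in \RR$ \emph{admissible} if $0 \le \kappa \le y-1$ and $\kappa < 1+f''(0)/2$.

\begin{lemma} \label{lem:cubic}
If $\kappa$ is admissible and $\psi(\lambda) = \lambda(1-\lambda)(1+\kappa\lambda)$, then the Bernstein coefficients of $f - \psi$ in degree $n$ are nonnegative.
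\end{lemma}

\begin{proof}
We first claim that the Bernstein coefficients of $F_m$ in degree $m$ change sign at most once, zeros being ignored. By induction their differences do, so the sequence consists of at most two monotone pieces. Two sign changes would then force its end terms to be nonzero and of the same sign, contrary to $F_m(1) = -yF_m(0)$. This proves the claim. Consequently, the differences of any fixed order of $(\mathrm{B}_i(f))$ change sign at most once.

Let $D_i = \mathrm{B}_i(f-\psi)$. We have $D_0 = D_1 = D_n = 0$. Admissibility gives $(f-\psi)''(0) > 0$ and $(f-\psi)'(1) \le 0$, so that $D_2 > 0$ and $D_{n-1} \ge 0$. Suppose that some $D_i$ is negative. The first differences of $(D_i)$ then contain, in this order, a zero, a positive, a negative, a positive and a nonpositive term. Hence the second differences contain the sign pattern $(+,-,+,-)$ and the third differences contain $(-,+,-)$. For $\kappa = 0$ these are the third differences of $(\mathrm{B}_i(f))$, a contradiction.

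For $\kappa>0$, they exceed the third differences of $(\mathrm{B}_i(f))$ by a positive constant. Since $f'''(1) = -yf'''(0)$, the first or the last of them is therefore positive, and they change sign at least three times. Thus the fourth differences of $(D_i)$, which are those of $(\mathrm{B}_i(f))$, change sign at least twice. This is again a contradiction.
\end{proof}

The contribution of the $\delta_{k,j}$ with $k \ge 4$ to (\ref{eq:Lambda}) will be measured by
\begin{equation} \label{eq:E}
E = \sum_{k=4}^n q^k (\gamma b_k^+ + \gamma' b_k^-), \quad \text{where } \gamma = \frac{y^{-1}+y^{-3}}{2}, \ \ \gamma' = y^{-2}.
\end{equation}
Note that $\gamma' \le \gamma \le 1/y$.

\begin{proposition} \label{prop:crit}
Suppose that, for some admissible $\kappa$,
\begin{align}
E + pq\, b_2^+ &\le S_1 := \tfrac12 - pq + \kappa \left( p - \tfrac52 p^2 + 2p^3 \right), \label{C1} \\
E + pq(q-p)\, b_3^+ &\le S_2 := \tfrac{1}{12}(2+\kappa) + \tfrac14 \kappa (q^4-p^4), \label{C2} \\
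E &\le S_3 := \tfrac{1}{12}(2+\kappa). \label{C3}
\end{align}
Then $\Lambda \ge 0$.
\end{proposition}

\begin{proof}
For a polynomial $\chi$ of degree at most $n$, let
\[ L(\chi) = \sum_{k=0}^n w_k \frac{\chi^{(k)}(p)}{k!} \int_0^1 (\lambda-p)^k \, d\lambda. \]
The integral equals $(q^{k+1} - (-p)^{k+1})/(k+1)$. Since $p+q=1$, the terms of (\ref{eq:Lambda}) involving the $w_k$ add up to $L(f)$. Moreover, by (\ref{eq:bern}),
\[ L(\chi) = \sum_i h_i \left[ q\, \mathrm{B}_i(\chi(p+q\lambda)) + p\, \mathrm{B}_i(\chi(p-p\lambda)) \right]. \]
Both substitutions send $\lambda$ and $1-\lambda$ to nonnegative combinations of $\lambda$ and $1-\lambda$, so they preserve nonnegativity of Bernstein coefficients. Lemma~\ref{lem:cubic} now gives $L(f) \ge L(\psi)$. The Taylor polynomials of $\psi$ at $p$ of orders $0,1,2,3$ have integrals $\psi(p), S_1, S_2, S_3$ over $[0,1]$. Summing by parts and discarding $(w_0-w_1)\psi(p) \ge 0$, we obtain
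\begin{equation} \label{eq:mainterm}
L(f) \ge (w_1-w_2)S_1 + (w_2-w_3)S_2 + w_3S_3.
\end{equation}

We turn to the terms involving the $\delta_{k,j}$, which vanish for $k \le 1$. By Proposition~\ref{prop:ineq}, those with $k=2$ and $k=3$ contribute at least $-(w_1-w_2)pq\,b_2^+$ and $-(w_2-w_3)pq(q-p)b_3^+$, respectively. For $k \ge 4$ and $0<j<k$, symmetry allows us to replace $q^j(-p)^{k-j}$ with
\[ \tfrac12 q^k \left( (-y)^{-j} + (-y)^{-(k-j)} \right) \in [-\gamma q^k, \gamma' q^k]. \]
By Proposition~\ref{prop:ineq} again, all these terms together contribute at least $-w_1E$. Since $w_1 = (w_1-w_2)+(w_2-w_3)+w_3$, the result follows from (\ref{eq:mainterm}).
\end{proof}

\section{Estimates at the Eulerian roots}
\label{sec:est}

This section proves the following statement and deduces Theorem~\ref{thm:main}.

\begin{theorem} \label{thm:est}
For every $n \ge 6$ and every root $-y \le -1$ of $A_n(x)$, there is an admissible $\kappa$ satisfying {\rm (\ref{C1})--(\ref{C3})}.
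\end{theorem}

We set $N = n+1$, $u = \log y$ and $\zeta_j = u+(2j+1)\pi i$ for $j \in \ZZ$, and write $\zeta_0 = Re^{i\varphi}$ with $R>0$ and $0 < \varphi \le \pi/2$. We will use the classical expansions
\begin{align}
qF_m(\lambda) &= \sum_{r \ge 0} (-y)^{-r}(r+\lambda)^m && (y>1), \label{eq:series} \\
qF_m(\lambda) &= m! \sum_{j \in \ZZ} e^{\lambda\zeta_j} \zeta_j^{-m-1} && (m \ge 1,\ 0 \le \lambda \le 1). \label{eq:fourier}
\end{align}
The first follows by expanding (\ref{eq:F}) as a geometric series. The second is the absolutely convergent Fourier series of the continuous antiperiodic extension of $e^{-u\lambda}F_m(\lambda)$, whose coefficients are found by integration by parts. We also note that
\begin{equation} \label{eq:sum0}
\sum_{k=0}^n b_kq^k = f(1) = 0.
\end{equation}

\subsection{Large roots}
For these roots, two consecutive terms dominate the series (\ref{eq:series}).

\begin{lemma} \label{lem:large}
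If $R^2 > 5N$, then $y > 800$, $f''(0) > 0$ and $\sum_k |b_k|q^k \le 2y/3$.
\end{lemma}

\begin{proof}
We have $u^2 > 5n-4.87$. Also $y<2^n$, since the roots of $A_n(x)$ sum to $-(2^n-n-1)$. As $n \ge 6$, these inequalities force $n \ge 10$, and so $y>800$.

Let $t_r = r^ny^{-r}$ for $r \ge 0$. Then $\sum_r (-1)^rt_r = 0$ and $t_{r-1}t_{r+1} = (1-r^{-2})^nt_r^2$ for $r \ge 1$. By log-concavity, the two largest terms are consecutive, say $t_m$ and $t_{m+1}$, with $m \ge 1$. Set
\[ Q_r = t_r - t_{r-1} + t_{r-2} - \cdots = t_{r+1} - t_{r+2} + \cdots. \]
Then $t_r = Q_{r-1}+Q_r$. Moreover, $0 \le Q_r \le t_r$ for $r \le m$ and $0 \le Q_r \le t_{r+1}$ for $r \ge m$. In particular,
\begin{equation} \label{eq:t}
t_{m+1} \le t_m+t_{m+2}, \qquad t_m \le t_{m-1}+t_{m+1},
\end{equation}
so that $z := t_{m+1}/t_m \in [1/2,2]$ and $u \le n\log(1+1/m)+0.7$.

We claim that $\tau := n/(m(m+1)) \ge 4.2$. This is clear for $m=1$. For $m \ge 2$ we have $(0.406n+0.7)^2 > 5n-4.87$ and hence $n \ge 26$. Since $\log(1+1/m) \le 1/\sqrt{m(m+1)}$, we get $\sqrt{\tau} \ge (u-0.7)/\sqrt{n} > 2.05$, as claimed.

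It follows that $(1-(m+1)^{-2})^n \le 0.061$: use $(3/4)^{10}$ as an upper bound if $m=1$, and $e^{-2\tau/3}$ otherwise. For $m \ge 2$ we also have
\[ (1-m^{-2})^n \left( \frac{m+1}{m-1} \right)^2 \le e^{-4.2(1+1/m)} e^{4.4/m} < 0.061. \]
By (\ref{eq:t}), both $v=z$ and $v=1/z$ satisfy $v \le 1+0.061v^2$ and $v \le 2$, whence $v \le 1.07$. Therefore
\[ \frac{t_{r+1}}{t_r} \le 0.07 \ \ (r \ge m+1), \qquad \frac{t_{r-1}}{t_r} \left( \frac{r+1}{r-1} \right)^2 \le 0.07 \ \ (2 \le r \le m). \]
Here we used that the first ratio decreases with $r$ and that the second, which equals $y(1-1/r)^{n-4}(1-r^{-2})^2$, increases. Consequently $t_m, t_{m+1} \le Q_m/0.93$ and $\sum_r t_r \le 2Q_m/0.93^2 \le 2.32\,Q_m$.

For $k \in \{1,2\}$, let $c_r = r^{-k}-(r+1)^{-k}$. These weights decrease and satisfy $c_{r-1}/c_r \le ((r+1)/(r-1))^2$. By (\ref{eq:series}),
\[ qF_{n-k}(0) = \sum_{r \ge 1} (-1)^r t_r r^{-k} = \sum_{r \ge 1} (-1)^r Q_rc_r. \]
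On either side of $r=m$, the terms of the last sum have total absolute value at most $(0.07/0.93^2)Q_mc_m$. Hence $(-1)^m qF_{n-k}(0) \ge 0.83\,Q_mc_m$. This shows that $f''(0)>0$ and that $q|F_n'(0)| \ge 0.83\,\tau Q_m \ge 3.48\,Q_m$. Finally, (\ref{eq:series}) gives
\[ q|F_n'(0)| \sum_k |b_k|q^k \le \sum_{r \ge 0} y^{-r} \sum_k \binom{n}{k}(r+p)^{n-k}q^k = y\sum_r t_r \le 2.32\,yQ_m, \]
and the last assertion follows.
\end{proof}

\subsection{The remaining roots}
For these roots, the terms $j=0,-1$ dominate (\ref{eq:fourier}). We introduce the following functions of $y$ alone:
\begin{gather*}
\rho = qR, \qquad s_k = \sin(k\varphi+p\pi), \qquad \Pi = e^{-\rho}\sum_{k \ge 4} \frac{\rho^k}{k!}, \\
\Omega = \frac{e^{pu+\rho}}{4\pi yq^2} = \frac{e^{q(R-u)}}{4\pi q^2}, \qquad \omega = \frac{pq\,e^{pu}R^2}{2\pi}, \\
\eta = \frac{R^3}{598}, \qquad \varepsilon = \min\left( 0.18, \frac{R^7}{660000} \right), \qquad \nu = \frac{1}{1-0.34\varepsilon} < 1.066.
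\end{gather*}
The functions $R, \rho, \Pi, \eta, \varepsilon, \nu$ are weakly increasing, and the angles $k\varphi+p\pi$ are decreasing.

\begin{lemma} \label{lem:fourier}
Suppose that $R^2 \le 5N$.
\begin{itemize}
\item[{\rm (a)}] Every $\kappa$ with $0 \le \kappa \le \min(y-1,\, 1+u-2\varepsilon)$ is admissible.
\item[{\rm (b)}] We have $pq\,b_2^+ \le \nu\omega(s_2^+ + 10\varepsilon/9)$. Moreover, $b_2 < 0$ if $y \le 3$.
\item[{\rm (c)}] We have $b_3^+ \le \nu e^{pu}R^3(1+\eta)/(6\pi)$. If $y \le 800$, the factor $1+\eta$ may be replaced with $s_3^+ + \eta$.
\item[{\rm (d)}] We have
\begin{align}
E &\le 2(p^2+q^2)\,\Omega\,\nu(1+\eta)\,\Pi && \text{if } y \le 800, \label{E1} \\
E &\le \nu\,\Omega\,(\Pi+\eta) && \text{if } 5 \le y \le 800, \label{E2} \\
E &\le 2.71\,\nu\,\Omega && \text{if } y \ge 800. \label{E3}
\end{align}
\end{itemize}
\end{lemma}

\begin{proof}
For $j \ge 1$ let $\theta_j = R/|\zeta_j| = (1+4\pi^2j(j+1)/R^2)^{-1/2}$, and set $\eta_m = \sum_{j \ge 1}\theta_j^{m+1}$. We have $1/(2j+1) \le \theta_j \le R/((2j+1)\pi)$. Since $\sum_{j\ge1}(2j+1)^{-3} < 0.0518$, we get $\eta_m \le \eta_2 \le \eta$ for $m \ge 2$. Comparison with $\int_0^\infty (1+4\pi^2t^2/R^2)^{-3/2}dt$ also gives $\eta_2 \le R/(2\pi)$. Next,
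\begin{equation} \label{eq:eps}
\sum_{j \ge 1} (2j+1)^2\theta_j^N \le \varepsilon.
\end{equation}
Indeed, as $N \ge 7$, the sum is at most $(R/\pi)^7\sum_{j \ge 1}(2j+1)^{-5} < R^7/660000$. As $R^2 \le 5N$ and $(1+a/t)^{-t}$ decreases with $t$ for $a>0$, it is also at most
\[ \sum_{j \ge 1} (2j+1)^2 \left( 1+4\pi^2j(j+1)/35 \right)^{-7/2} < 0.18. \]
In particular, $\eta_n \le \varepsilon/9$ and $\eta_{n-2} \le \varepsilon$. If $y \le 800$, then $\theta_1 < 0.65$, and so
\begin{equation} \label{eq:lowk}
\eta_n+\eta_{n-k} \le (\theta_1^4+\theta_1)\eta_2 \le \eta \quad \text{for } k \le 3.
\end{equation}

Since $F_n(0)=0$, Equation~(\ref{eq:fourier}) shows that $|\cos N\varphi| \le \eta_n$. Hence $\alpha := |\sin N\varphi| \ge 1-(\varepsilon/9)^2$. Using $F_n(0)=0$ again, we find that
\begin{align*}
qF_n'(0)/n! &= \sum_{j \in \ZZ} (2j+1)\pi i\, \zeta_j^{-N}, \\
q(F_n''(0)-2uF_n'(0))/n! &= \sum_{j \in \ZZ} \pi^2 (1-(2j+1)^2)\, \zeta_j^{-N}.
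\end{align*}
By (\ref{eq:eps}), the first sum differs from $2\pi R^{-N}\sin N\varphi$ by at most $2\pi R^{-N}\varepsilon/3$. Thus it has the sign of $\sin N\varphi$ and absolute value $2\pi R^{-N}/\nu_0$ for some $0<\nu_0 \le \nu$. The second sum has absolute value at most $2\pi^2R^{-N}\varepsilon$. Therefore $|f''(0)-2u| \le \pi\nu\varepsilon < 4\varepsilon$, which proves (a).

Set $C = \nu_0e^{pu}/\pi$. For $k \le n-2$, Equation~(\ref{eq:fourier}) at $\lambda=p$ now gives
\begin{equation} \label{eq:bk}
b_k = C\beta_k \frac{R^k}{k!}, \quad \text{with } |\beta_k| \le 1+\eta_{n-k}, \quad |\beta_k-\alpha s_k| \le \eta_n+\eta_{n-k}.
\end{equation}
This proves (b) and (c); note that $s_2 < -0.11$ and $\varepsilon < 0.007$ for $y \le 3$.

For (d) we must also account for the last two coefficients. Since $F_0 = 1$ and $F_1(\lambda) = \lambda-p$, we have $b_{n-1}=0$ and
\[ |b_n|q^n = \frac{\nu_0\rho^{n+1}}{2\pi\, n!} \le C\mu \sum_{k=n-1}^{n+1} \frac{\rho^k}{k!}, \]
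where
\[ \mu = \frac{\rho^2}{2(n+\rho+\rho^2/N)} \le \min\left( \frac{\rho^2}{6\rho-2}, \frac52 \right). \]
The two bounds on $\mu$ follow from $N+\rho^2/N \ge 2\rho$ and from $\pi^2/4 \le \rho^2 \le 5N$, respectively. If $y \le 800$, then $\rho < 7.39$ and $\mu \le 1+\eta$. Indeed, $\mu \le 1$ for $\rho \le 5.6$, and $\mu \le 1.29 \le 1+\eta$ otherwise. If $y \ge 800$, then $R^2 > 54$ and $\mu \le 1+R/(2\pi)$. For this, use the first bound when $R \le 3\pi$ and the second otherwise.

Let $T = \sum_{k \ge 4}|b_k|q^k$ and $Z = \sum_{k \le 3}b_kq^k$. Equations (\ref{eq:E}) and (\ref{eq:sum0}) yield
\begin{equation} \label{eq:ETZ}
E \le \gamma T, \qquad E = \frac{T-(q-p)^2Z}{4yq^2}.
\end{equation}
For $y \le 800$ we have shown that $T \le C(1+\eta)e^\rho\Pi$. This gives (\ref{E1}).

To prove (\ref{E2}), we check that $\sum_{k \le 3}s_k\rho^k/k! \ge 0$ for $y \ge 5$. For $y \ge 10$ all four terms are nonnegative, since $3\varphi+p\pi<\pi$. For $5 \le y \le 10$ the inequality follows from $s_0 \ge 0$, $s_1 \ge 0.94$, $s_2 \ge 0.41$, $s_3 \ge -0.63$ and $2.94 \le \rho \le 3.55$. By (\ref{eq:lowk}) and (\ref{eq:bk}), we conclude that $Z \ge -C\eta e^\rho(1-\Pi)$. Now (\ref{E2}) follows from (\ref{eq:ETZ}).

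Finally, let $y \ge 800$. For $k \le N/2$ we have
\[ \eta_{n-k} \le \sum_{j \ge 1}\theta_j^{R^2/10} \le \sum_{j \ge 1} \left( 1+4\pi^2j(j+1)/54 \right)^{-2.7} < 0.11. \]
For $k > N/2$ we use $\eta_2 \le R/(2\pi) \le kR/(\pi N)$ and the bound on $\mu$. Hence
\[ \sum_{k=0}^n |b_k|q^k \le C\sum_{k \ge 0} \left( 1.11+\frac{kR}{\pi N} \right) \frac{\rho^k}{k!} \le Ce^\rho \left( 1.11+\frac{5}{\pi} \right), \]
and (\ref{E3}) follows from (\ref{eq:ETZ}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:est}]
Suppose first that $R^2>5N$. By Lemma~\ref{lem:large}, $\kappa=1$ is admissible and $y>800$, so that $S_1,S_2 > 0.49$ and $S_3=1/4$. By the same lemma and (\ref{eq:sum0}), $\sum_k b_k^+q^k = \sum_k b_k^-q^k \le y/3$. Thus $E \le (\gamma+\gamma')y/3 < 0.17$. Since $pq = q^2/y$ and $pq(q-p) \le q^3/y$, the left-hand sides of (\ref{C1}) and (\ref{C2}) are at most $(y^{-1}+y^{-2})y/3 < 0.34$. All three inequalities hold.

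From now on $R^2 \le 5N$, and we apply Lemma~\ref{lem:fourier}. We note that $e^{pu}<1.33$ for all $y \ge 1$. Derivatives below are taken with respect to $u$, so that $q' = -p' = pq$ and $R' = u/R$.

\medskip
\noindent
\emph{Case 1: $1 \le y \le 3$.} Here $R^3 < 36.87$, $\rho<2.4962$, $\eta<0.0617$, $\varepsilon<0.007$ and $\nu<1.0024$. Since $y-u \le 3-\log 3 < 2-2\varepsilon$, the value $\kappa=y-1$ is admissible. For this value, $S_1, S_2 \ge S_3 = 1/(12p)$.

The logarithmic derivative of $pe^{pu}R^4$ is at most $4u/\pi^2-\tanh(u/2)$, which is nonpositive on $[0,\log 3]$. Hence $pe^{pu}R^4 \le \pi^4/2$. Moreover, $pq(p^2+q^2) \le 1/8$ and $e^\rho\Pi \le 1.813\,\rho^4/24$. Thus (\ref{E1}) gives
\[ 12pE \le \nu(1+\eta) \cdot \frac{1.813}{4\pi} \cdot pq(p^2+q^2) \cdot pe^{pu}R^4 < 0.94. \]
We have $b_2^+=0$. Since $s_3 \le 0$ in this range, we also have $b_3^+ < 0.17$. Finally $p^2q(q-p) < 0.026$, so that $12p \cdot pq(q-p)b_3^+ < 0.06$. This proves (\ref{C1})--(\ref{C3}).

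\medskip
\noindent
\emph{Case 2: $y \ge 3$.} We will choose $\kappa \ge 2$. First we show that $b_3^+ \le y/2$. For $y \le 10$ we have $s_3<0.05$, $\eta<0.1$ and $R^3<60$, so that $b_3^+<1$. For $y \ge 10$, the function $e^{pu}R^3(1+\eta)/(6\pi y)$ decreases, because $pu$ decreases and $6u/R^2<1$. Its value at $y=10$ is less than $0.43 < 1/(2\nu)$. It follows that $pq(q-p)b_3^+ \le (q^4-p^4)/2$, so (\ref{C2}) is a consequence of (\ref{C3}).

For $y \ge 3$ we have $pR<1$, and hence
\begin{align*}
(q(R-u))' &= q(R-u)(p-1/R) < 0, \\
(\log\omega)' &= 3p-1-pqu+2u/R^2 \le -7/16+1/\pi < 0.
\end{align*}
Thus $\Omega$, $\omega$ and $2(p^2+q^2)\Omega = (1+y^{-2})e^{q(R-u)}/(2\pi)$ are decreasing. On each interval of Table~\ref{tab:main} we bound these three functions by their values at the left endpoint, and $\Pi,\eta,\varepsilon,\nu$ by their values at the right endpoint. We do the latter for $s_2$ as well on $[3,10]$, where it increases, and use $s_2 \le 1$ elsewhere.

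\begin{table}[ht]
\centering
\footnotesize
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|c|c||c|c|c|c|c|c||c|c||c|} \hline
$y$ & $\kappa$ & $\Omega$ & $\omega$ & $\Pi$ & $\eta$ & $\varepsilon$ & $s_2^+$ & $E$ & $pq\,b_2^+$ & $S_1$ \\ \hline\hline
$[3,4]$ & 2 & .754 & .436 & .297 & .068 & .009 & .21 & .301 & .097 & .56 \\ \hline
$[4,5]$ & 2 & .640 & .397 & .340 & .074 & .011 & .42 & .320 & .173 & .56 \\ \hline
$[5,7]$ & 2 & .568 & .361 & .405 & .085 & .015 & .66 & .281 & .246 & .56 \\ \hline
$[7,10]$ & 2 & .481 & .304 & .473 & .099 & .021 & .84 & .278 & .265 & .56 \\ \hline
$[10,20]$ & 3 & .410 & .247 & .593 & .137 & .045 & 1 & .305 & .264 & .58 \\ \hline
$[20,60]$ & 3 & .316 & .157 & .746 & .230 & .148 & 1 & .326 & .193 & .53 \\ \hline
$[60,800]$ & 3 & .235 & .074 & .936 & .674 & .180 & 1 & .404 & .095 & .50 \\ \hline
$[800,\infty)$ & 4 & .161 & .011 & -- & -- & .180 & 1 & .466 & .015 & .50 \\ \hline
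\end{tabular}

\medskip
\caption{Upper bounds for $\Omega,\dots,pq\,b_2^+$ and lower bounds for $S_1$.}
\label{tab:main}
\end{table}

The column for $E$ comes from (\ref{E1}) in the first two rows, from (\ref{E2}) in the next five and from (\ref{E3}) in the last. The column for $pq\,b_2^+$ comes from Lemma~\ref{lem:fourier}~(b). For the last column, note that $S_1$ increases with $\kappa$. It equals $\frac12+p(1-2p)^2$ for $\kappa=2$ and $\frac12+2p-\frac{13}{2}p^2+6p^3$ for $\kappa=3$.

In every row, $\kappa$ is admissible by Lemma~\ref{lem:fourier}~(a), $E \le (2+\kappa)/12$ and $E+pq\,b_2^+ \le S_1$. This proves (\ref{C1}) and (\ref{C3}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:small}, we may assume that $n \ge 6$. Since $\ell(x)/x$ is a polynomial of degree at most $n-2$, Lagrange interpolation gives
\[ \frac{\ell(x)}{x} = \sum_\xi c_\xi \frac{A_n(x)}{x-\xi}, \qquad c_\xi = \frac{\ell(\xi)}{\xi A_n'(\xi)}, \]
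where $\xi$ ranges over the roots of $A_n(x)$. Strict interlacing implies that $A_{n-1}(\xi)$ and $A_n'(\xi)$ have the same sign. Hence, for $\xi=-y \le -1$, the number $c_\xi$ is a positive multiple of $\Lambda$. It is therefore nonnegative by Proposition~\ref{prop:crit} and Theorem~\ref{thm:est}. The symmetry of $\ell(x)$ and $A_n(x)$ gives $c_{1/\xi} = -c_\xi/\xi$, so $c_\xi \ge 0$ for every $\xi$.

Thus $\ell(x)/x$ is a nonnegative combination of monic polynomials which interlace $A_n(x)$. It follows that $\ell(x)/x$ is real-rooted and interlaces $A_n(x)$. Since the roots of $A_n(x)$ are negative, this means that $A_n(x)$ interlaces $\ell(x)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ath12}
C.A.~Athanasiadis, \emph{Flag subdivisions and $\gamma$-vectors}, Pacific J. Math. {\bf 259} (2012), 257--278.

\bibitem{Ath24}
C.A.~Athanasiadis, \emph{Local $h$-polynomials, uniform triangulations and real-rootedness}, arXiv:2402.06219.

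\bibitem{BBFK02}
G.~Barthel, J.-P.~Brasselet, K.-H.~Fieseler and L.~Kaup, \emph{Combinatorial intersection cohomology for fans}, Tohoku Math. J. {\bf 54} (2002), 1--41.

\bibitem{Bra15}
P.~Br\"and\'en, \emph{Unimodality, log-concavity, real-rootedness and beyond}, in Handbook of Enumerative Combinatorics, CRC Press, 2015, pp.~437--483.

\bibitem{BS21}
P.~Br\"and\'en and L.~Solus, \emph{Symmetric decompositions and real-rootedness}, Int. Math. Res. Not. (2021), 7764--7798.

\bibitem{BW08}
F.~Brenti and V.~Welker, \emph{$f$-vectors of barycentric subdivisions}, Math. Z. {\bf 259} (2008), 849--865.

\bibitem{FFP26}
T.~Faustini, L.~Ferroni and L.~Piazza, \emph{Stellahedral geometry of partially ordered sets}, arXiv:2609.22078.

\bibitem{GS20}
N.~Gustafsson and L.~Solus, \emph{Derangements, Ehrhart theory, and local $h$-polynomials}, Adv. Math. {\bf 369} (2020), 107169.

\bibitem{KMS19}
M.~Juhnke-Kubitzke, S.~Murai and R.~Sieg, \emph{Local $h$-vectors of quasi-geometric and barycentric subdivisions}, Discrete Comput. Geom. {\bf 61} (2019), 364--379.

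\bibitem{Ka04}
K.~Karu, \emph{Hard Lefschetz theorem for nonrational polytopes}, Invent. Math. {\bf 157} (2004), 419--447.

\bibitem{KS16}
E.~Katz and A.~Stapledon, \emph{Local $h$-polynomials, invariants of subdivisions, and mixed Ehrhart theory}, Adv. Math. {\bf 286} (2016), 181--239.

\bibitem{Sch73}
I.J.~Schoenberg, \emph{Cardinal Spline Interpolation}, SIAM, 1973.

\bibitem{Sta92}
R.P.~Stanley, \emph{Subdivisions and local $h$-vectors}, J. Amer. Math. Soc. {\bf 5} (1992), 805--851.

\bibitem{StaCCA}
R.P.~Stanley, \emph{Combinatorics and Commutative Algebra}, second edition, Birkh\"auser, 1996.

\bibitem{Zh19}
P.B.~Zhang, \emph{On the real-rootedness of the local $h$-polynomials of edgewise subdivisions}, Electron. J. Combin. {\bf 26} (2019), Paper 1.52.

\end{thebibliography}

\end{document}
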